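\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint}
\usepackage[colorlinks=true,linkcolor=black,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sF}{\mathsf{F}}
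\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\curl}{\operatorname{curl}}

\title{The Darcy--Forchheimer law for the Navier--Stokes equations in dilute perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We derive nonlinear filtration laws from the three-dimensional Navier--Stokes equations in a domain with many small no-slip holes, when the Reynolds number of a single hole does not tend to zero. If this number is below a threshold that depends only on the shape of the holes, then all steady weak solutions and all Leray solutions converge, at an algebraic rate, to the regular solution of the Darcy--Forchheimer system or, at the critical size and on the torus, of the Euler--Forchheimer system. The friction in the limit is the full Navier--Stokes drag of one obstacle, and its first correction to Darcy's law is quadratic. For steady flows at arbitrary Reynolds number we obtain a measure-valued filtration law. The wakes of the obstacles obstruct the usual energy argument. We overcome this with correctors that depend on the solution and are built from the exterior flow and its adjoint.

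\smallskip

\noindent{\bf Mathematics subject classification (MSC 2020)}: 35B27, 35Q30, 76D05, 76S05
\end{abstract}

\maketitle

\section{Introduction}

We consider an incompressible fluid in a three-dimensional domain $\Omega^\eps$, obtained from a fixed domain $\Omega$ by removing holes of size $a=\eps\eta$ at mutual distance of order $\eps$. Each hole is a scaled copy of a body $T$, and the medium is dilute, that is, $\eta\ll1$. The velocity and the pressure solve
\begin{equation}\label{eq:NS}
\left\{
\begin{aligned}
&\tau\,\partial_tu^\eps+\beta\,u^\eps\cdot\nabla u^\eps-\sigma^2\Delta u^\eps+\nabla p^\eps=f, &\quad&x\in\Omega^\eps,\\
&\nabla\cdot u^\eps=0, &&x\in\Omega^\eps,\\
&u^\eps=0, &&x\in\partial\Omega^\eps.
\end{aligned}
\right.
\end{equation}
The coefficient $\tau\ge0$ fixes the unit of time, and $\tau=0$ is the steady problem. The other coefficients are written as
\begin{equation}\label{eq:param}
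\sigma^2=\frac{\eps^3}{a}=\frac{\eps^2}{\eta},\qquad \beta=\frac{\lambda\sigma^2}{a}=\frac{\lambda\eps}{\eta^2}.
\end{equation}
The choice of $\sigma$ is a normalization that makes the total friction of the holes of order one. The parameter $\lambda=\beta a/\sigma^2$ is the \emph{particle Reynolds number}, that is, the Reynolds number of a flow of unit speed past one hole.

When $\lambda\to0$, each hole exerts the linear Stokes drag, and one obtains the laws of Darcy and Brinkman. Faster flows do not obey a linear law. Since Forchheimer \cite{Forch}, they have been modelled by adding a term proportional to $|u|u$. The purpose of this paper is to derive such a law from \eqref{eq:NS}, keeping $\lambda$ fixed as $\eps$ and $\eta$ tend to zero.

\subsection{Inertia in porous media: a short state of the art}

For the Stokes system, Darcy's law was proved by Tartar \cite{Tartar} when $\eta\sim1$, and the dilute regimes were classified by Allaire \cite{Allaire}. Jing, Lu and Prange \cite{JLP} gave a unified quantitative treatment by layer potentials, which is the starting point of this work. In the dilute Darcy regime in dimension three, their error in $L^2$ is $O(\eta^{1/2}+\sigma^{1/2})$. The same linear friction appears for the Navier--Stokes equations with fixed viscosity \cite{Mik91,FNN,LY}.

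The closest earlier work is that of H\"ofer \cite{Hoefer}, who took holes of size $\eps^\alpha$, $\alpha>1$, and viscosity $\eps^\gamma$. He treated all regimes in which $\lambda\to0$, and obtained Darcy's law, the Euler--Brinkman equations or the Euler equations. With H\"ubner-Rosenau he extended the last two limits to random holes \cite{HH1} and to measure-valued solutions \cite{HH2}. A small fixed $\lambda$ is allowed in \cite{Hoefer,HH1} only when the holes exert no force in the limit; see also \cite{ILL,LM}. The remaining borderline is $\gamma=\frac32$, $1<\alpha\le\frac32$. It is raised as an open problem in \cite{Hoefer}, where nonlinear behavior is anticipated.

For periodic media with $\eta\sim1$, Mikeli\'c \cite{Mik95} and Maru\v{s}i\'c-Paloka and Mikeli\'c \cite{MM} derived a nonlinear filtration law for steady flows; see also \cite{BMM}. That law has a power series expansion at zero velocity, so it contains no term $|u|u$. Under natural symmetry assumptions its first correction to Darcy's law is cubic \cite{MA,FGL}. For dilute arrays, the transition to a quadratic correction was computed by asymptotic methods by Kaneda \cite{Kaneda} and by Cheng and Papanicolaou \cite{CP}. To our knowledge, no homogenization theorem with a nonlinear inertial drag was known in the dilute setting, even for steady flows.

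\subsection{The drag law and the correctors}\label{sec:idea}

The local problem is the flow past $T$ with velocity $\zeta\in\R^3$ at infinity:
\begin{equation}\label{eq:ext}
\left\{
\begin{aligned}
&-\Delta W+W\cdot\nabla W+\nabla P=0,\quad\nabla\cdot W=0 &\quad&\text{in }\R^3\setminus\ol T,\\
&W=0\ \text{ on }\partial T,\qquad W\to\zeta &&\text{as }|y|\to\infty.
\end{aligned}
\right.
\end{equation}
For small $\zeta$ it has a small solution $W=\zeta+w_\zeta$, which goes back to Finn \cite{Finn} and is constructed in Lemma \ref{lem:wz}. Let $F(\zeta)$ be the force that this flow exerts on $T$. Let $M$ be the Stokes resistance matrix of $T$, which is symmetric and positive definite.

\begin{proposition}[the drag law]\label{prop:drag}
There are $\delta_0,C>0$, depending only on $T$, such that the following holds for $|\zeta|,|\zeta'|\le\delta_0$.
\begin{itemize}
\item[(1)] $F(0)=0$ and $|F(\zeta')-F(\zeta)-M(\zeta'-\zeta)|\le C(|\zeta|+|\zeta'|)^{1/2}|\zeta'-\zeta|$.
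\item[(2)] With $\hat\zeta=\zeta/|\zeta|$,
\begin{equation}\label{eq:BC}
F(\zeta)=M\zeta+\frac{|\zeta|}{32\pi}M(3I-\hat\zeta\otimes\hat\zeta)M\zeta+\Lambda(\zeta)+O(|\zeta|^{5/2}).
\end{equation}
Here $\Lambda$ is a homogeneous quadratic polynomial with $\Lambda(\zeta)\cdot\zeta=0$, and $\Lambda=0$ if $T=-T$.
\item[(3)] $F$ is of class $C^{1,1/27}$.
\end{itemize}
\end{proposition}

Formula \eqref{eq:BC} is classical. It is due to Oseen for the ball and to Brenner and Cox \cite{BC} in general; see \cite{FHW} for a rigorous theory of such expansions. We include a short proof. The friction law in our theorems is
\[
F_\lambda(u):=\lambda^{-1}F(\lambda u).
\]
If $T$ is a ball of radius $r$ and $|u|\le1$, it has Forchheimer's form
\begin{equation}\label{eq:Forch}
F_\lambda(u)=6\pi r\big(u+\tfrac38\lambda r|u|u\big)+O(\lambda^{3/2}).
\end{equation}

The usual method would compare $u^\eps$, near the hole at $x_j$, with the exterior flow whose velocity at infinity is the \emph{homogenized} velocity $\xi=\lambda u(x_j)$. The energy estimate then contains the term $\int(h\cdot\nabla w_\xi)\cdot v$, where $h$ is the error in the mean velocity of the cell and $v$ is controlled in $\dot H^1$. Because of the wake, $h\cdot\nabla w_\xi$ does not belong to $\dot H^{-1}$ unless $h$ is parallel to $\xi$. The divergence is logarithmic in the truncation radius of the corrector, so no fixed smallness of $\lambda$ absorbs it.

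We use instead the exterior flow whose velocity at infinity is the \emph{actual} mean velocity $\zeta$ of $\lambda u^\eps$ in the cell. The mismatch $\xi-\zeta$ is carried by a solution of the adjoint linearized problem, whose wake points upstream. With this corrector the terms that are linear in the error cancel, and the leading term is $(F(\zeta)-F(\xi))\cdot(\zeta-\xi)$, which is coercive. The construction is related to the Lorentz reciprocal theorem and to the background method of Doering and Constantin \cite{DC}. In the unsteady problem the corrector inherits the poor time regularity of a Leray solution. We freeze it on short time intervals and discard the cells where the mean velocity varies too fast. A weak type $(1,1)$ estimate shows that these cells are rare.

\subsection{Outline of the main results of the paper}

The domain $\Omega$ is either smooth and bounded or the torus $\bT^3$; the geometry is specified in Assumption \ref{ass:geo} below. Velocities are extended by zero into the holes. Fix $L\ge1$. We call a field $u$ \emph{admissible} if it is Lipschitz, divergence free, tangent to $\partial\Omega$, and
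\[
|u|\le1,\qquad|\nabla u|+|\partial_tu|\le L.
\]
The bound $|u|\le1$ is a choice of unit, since multiplying velocities by $c$ replaces $(f,\lambda,\beta)$ by $(cf,\lambda/c,\beta/c)$. In the first two theorems we assume that
\begin{equation}\label{eq:range}
\eta\le\lambda\le\lambda_0,\qquad\beta\le L,\qquad\tau\le L,\qquad\|f\|_{L^\infty}\le L.
\end{equation}
Here $\lambda_0>0$ is a small constant that \emph{depends only on $T$}. The constants $C$ in these theorems depend only on $T$, $\Omega$ and $L$.

\begin{theorem}[steady flows]\label{thm:steady}
Assume \eqref{eq:range} with $\tau=0$. Let $u$ be an admissible solution of the Darcy--Forchheimer system
\begin{equation}\label{eq:DF}
F_\lambda(u)+\nabla p=f\quad\text{and}\quad\nabla\cdot u=0\quad\text{in }\Omega,\qquad u\cdot n=0\quad\text{on }\partial\Omega.
\end{equation}
Then every weak solution $u^\eps\in H^1_0(\Omega^\eps)$ of \eqref{eq:NS} satisfies
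\begin{equation}\label{eq:err_steady}
\|u^\eps-u\|_{L^2(\Omega)}^2\le C\big(\eta|\log\eta|^3+\beta\big).
\end{equation}
\end{theorem}

\begin{theorem}[Leray solutions]\label{thm:leray}
Assume \eqref{eq:range} with $\tau>0$. Let $u^\eps$ be any Leray solution of \eqref{eq:NS} on $[0,t_*]$ with $\|u^\eps(0)\|_{L^2}\le L$. Then the following holds for all $t\le t_*$.
\begin{itemize}
\item[(1)] The \emph{\underline{Darcy--Forchheimer}} regime. Let $\tau_0\ge0$, and let $u$ be an admissible solution of $\tau_0\partial_tu+F_\lambda(u)+\nabla p=f$. Then
\begin{equation}\label{eq:err_DF}
\begin{aligned}
\tau\|(u^\eps-u)(t)\|_{L^2}^2+\int_0^t\|u^\eps-u\|_{L^2}^2\le{}&C\tau\|(u^\eps-u)(0)\|_{L^2}^2\\
&+C(\tau+t)\big(\eta^{1/3}+\beta+|\tau-\tau_0|^2\big).
\end{aligned}
\end{equation}
\item[(2)] The \emph{\underline{Euler--Forchheimer}} regime. Let $\Omega=\bT^3$ and $\tau=1$, and let $u$ be an admissible solution of
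\begin{equation}\label{eq:EF}
\partial_tu+\beta\,u\cdot\nabla u+F_\lambda(u)+\nabla p=f.
\end{equation}
Then
\begin{equation}\label{eq:err_EF}
\|(u^\eps-u)(t)\|_{L^2}^2\le Ce^{Ct}\big(\|(u^\eps-u)(0)\|_{L^2}^2+\eta^{1/3}\big).
\end{equation}
\end{itemize}
\end{theorem}

Admissible solutions are provided in Appendix \ref{app:reg}. For fixed $\lambda$ and $a\sim\eps^\alpha$ we have $\beta\sim\eps^{3-2\alpha}$. Item (1), with $\tau=\beta$ and $\tau_0=0$, therefore covers $1<\alpha<\frac32$, and item (2) covers $\alpha=\frac32$. This is the borderline left open in \cite{Hoefer}, for $\lambda\le\lambda_0$. The macroscopic Reynolds number $\beta/\sigma^2=\lambda/a$ tends to infinity, and no uniqueness or regularity is assumed for $u^\eps$. In Theorem \ref{thm:steady} and in item (1) no hypothesis is made on the boundary layer at $\partial\Omega$.

Up to the logarithm, the dependence on $\eta$ in \eqref{eq:err_steady} is that of the linear estimate in \cite{JLP}. We do not expect the exponent $\frac13$ to be optimal, and we do not estimate $p^\eps-p$.

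\begin{remark}[the quadratic term is seen]
Let $\Omega=\bT^3$, let $T$ be a ball of radius $r$, and impose a constant pressure drop $f=F_\lambda(u)$, where $|u|\le1$. By \eqref{eq:Forch} and \eqref{eq:err_steady}, the mean velocity $\bar u$ of any steady flow satisfies
\[
f=6\pi r\big(\bar u+\tfrac38\lambda r|\bar u|\bar u\big)+O\big(\lambda^{3/2}+\eta^{1/2}|\log\eta|^{3/2}+\beta^{1/2}\big).
\]
So Forchheimer's term is the leading correction to Darcy's law when $\eta^{1/2}|\log\eta|^{3/2}+\beta^{1/2}\ll\lambda\ll1$. The cubic law concerns the limit $\lambda\to0$ with $\eta$ fixed.
\end{remark}

For large $\zeta$, problem \eqref{eq:ext} may have several solutions, and the drag law becomes a relation. Let $\cG\subset\R^3\times\R^3$ be the set of pairs $(\zeta,\sF)$ such that $\sF$ is the force exerted on $T$ by some solution of \eqref{eq:ext} with $\nabla W\in L^2$ and $W-\zeta\in L^6$. In the last theorem we normalize $\lambda=1$ and allow $f$ to have any size.

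\begin{theorem}[arbitrary Reynolds numbers]\label{thm:large}
Let $\tau=0$, $\lambda=1$ and $f\in L^\infty(\Omega)$. Let $u^\eps$ be weak solutions of \eqref{eq:NS} along a sequence with $\eta\to0$ and $\beta\to0$.
\begin{itemize}
\item[(1)] A subsequence converges weakly in $L^2(\Omega)$ to a divergence free field $u$ tangent to $\partial\Omega$. There are probability measures $\nu_x$, carried by $\cG$, such that
\[
u=\langle\nu_x,\zeta\rangle,\qquad\langle\nu_x,\sF\rangle+\nabla p=f,\qquad\int_\Omega\langle\nu_x,\sF\cdot\zeta\rangle\le\int_\Omega f\cdot u.
\]
\item[(2)] Let $u_*$ be Lipschitz, divergence free and tangent to $\partial\Omega$, and let $F_*\in L^\infty(\Omega)$ satisfy $F_*+\nabla p_*=f$. Suppose that for almost every $x$,
\[
(\sF-F_*(x))\cdot(\zeta-u_*(x))>0\qquad\text{for all }(\zeta,\sF)\in\cG\text{ with }\zeta\ne u_*(x).
\]
Then the whole sequence converges to $u_*$ strongly in $L^2(\Omega)$.
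\end{itemize}
\end{theorem}

\subsection{Outline of the paper}

Section \ref{sec:oseen} contains the estimates on Oseen potentials. In Section \ref{sec:ext} we construct the exterior flow and its adjoint, and prove items (1) and (2) of Proposition \ref{prop:drag}. Section \ref{sec:cell} proves the key inequality in one cell. Theorems \ref{thm:steady} and \ref{thm:leray} are proved in Section \ref{sec:err}, and Theorem \ref{thm:large} in Section \ref{sec:large}. Appendix \ref{app:tools} states the standard tools that we quote. Appendix \ref{app:reg} treats the regularity of $F$ and the solvability of the limit equations.

\subsection{Geometric setup and main assumptions}

The following assumption is in force throughout.

\begin{assumption}\label{ass:geo}
\leavevmode
\begin{itemize}
\item[(A1)] $T$ is a smooth open set with $B_{1/16}\subset T\subset B_{3/8}$, and $\R^3\setminus\ol T$ is connected.
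\item[(A2)] $\Omega$ is a smooth bounded domain in $\R^3$, or $\Omega=\bT^3$ and $1/\eps$ is an integer. The parameters $\eps$ and $\eta$ are small.
\item[(A3)] Let $Q_j$ be the cubes of the grid $\eps\Z^3$ that lie in $\Omega$ at distance at least $\eps$ from $\partial\Omega$ (all the cubes, on the torus). Choose any points $x_j$ with $B_{\eps/4}(x_j)\subset Q_j$, and set $\Omega^\eps=\Omega\setminus\bigcup_j(x_j+a\ol T)$.
\end{itemize}
\end{assumption}

The holes need not be periodic. With $d(x)=\operatorname{dist}(x,\partial\Omega)$, the strip $\Sigma=\Omega\setminus\bigcup_j\ol Q_j$ satisfies $\{d<\eps\}\subset\Sigma\subset\{d<3\eps\}$. It is empty on the torus.

\subsection{Notations}

We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|_{3,\infty}$ for the weak $L^3$ norm, and
\[
\langle u,v\rangle=\int u\cdot v,\qquad(u,v)=\int\nabla u:\nabla v,\qquad b(u,v,w)=\int(u\cdot\nabla v)\cdot w.
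\]
Let $\cV$ be the space of divergence free fields $v\in L^6(\R^3)$ with $\nabla v\in L^2$. The subspace $\cV_c$ consists of the fields that equal a constant $v_T$ in $T$, and $\cV_0$ of those that vanish in $T$. We fix $\chi\in C_c^\infty(B_2;[0,1])$ with $\chi=1$ in $B_1$. For $e\in\R^3$ we put
\[
\phi_e(y)=\tfrac12\curl\big(\chi(y)\,e\times y\big),
\]
so that $\phi_e\in\cV_c$ and $(\phi_e)_T=e$. For $R\ge1$, $\cT_R$ is the divergence free cut-off of Appendix \ref{app:tools}: the field $\cT_Rv$ equals $v$ in $B_R$ and vanishes outside $B_{2R}$. Finally,
\[
\omega_R:=R^{-1/2}\log^{3/2}(1+R).
\]

\section{Layer potentials for the Oseen system}\label{sec:oseen}

In this section and the next, constants depend only on $T$, and $|\zeta|\le1$.

\subsection{The convection terms}

The embedding $\dot H^1\subset L^{6,2}$ gives, for $u,v,w\in\cV$,
\begin{equation}\label{eq:tri}
|b(u,v,w)|\le C\|\nabla v\|_2\min\big\{\|u\|_{3,\infty}\|\nabla w\|_2,\ \|\nabla u\|_2\|w\|_{3,\infty}\big\}.
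\end{equation}
By density, $b(u,v,w)=-b(u,w,v)$ if $u\in L^{3,\infty}$. For the constant drift we use the norm
\[
\|w\|_\zeta:=\|\nabla w\|_2+\|\zeta\cdot\nabla w\|_{\dot H^{-1}}.
\]
If $v,w\in\cV$ and $\|w\|_\zeta<\infty$, we define $b(\zeta,w,v)=-b(\zeta,v,w)$ as the duality pairing of $\zeta\cdot\nabla w$ with $v$. By Plancherel's theorem this is consistent when $\|v\|_\zeta$ is also finite, and $b(\zeta,w,w)=0$. By density, $b(\zeta,v,w)$ is the usual integral if one of the two fields has compact support, or if $\nabla v\in L^{3/2}$ and $w\in L^3$.

Suppose that $w\in\cV$ solves $-\Delta w+\zeta\cdot\nabla w+\nabla\pi=G$ in $\R^3$, for some distribution $\pi$ and some $G\in\dot H^{-1}$. Taking the curl and then the Fourier transform, we obtain
\begin{equation}\label{eq:fourier}
\|w\|_\zeta\le2\|G\|_{\dot H^{-1}}.
\end{equation}

\subsection{Potentials of finite measures}

Let $s=|\zeta||y|-\zeta\cdot y$. The Oseen tensor is
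\begin{equation}\label{eq:E}
E_\zeta=(\Delta I-\nabla\otimes\nabla)\,\frac1{4\pi|\zeta|}\int_0^{s/2}\frac{1-e^{-t}}t\,dt,
\end{equation}
and the associated pressure is $y/(4\pi|y|^3)$; see \cite[Section VII.3]{Galdi}. For $\zeta=0$, $E_0$ is the Stokes tensor. Since $|\nabla s|^2=2|\zeta|s/|y|$, differentiation gives
\begin{equation}\label{eq:Ebound}
|E_\zeta|\le\frac C{|y|(1+s)},\qquad|\nabla E_\zeta|\le\frac C{|y|^2(1+s)}+\frac{C|\zeta|^{1/2}}{|y|^{3/2}(1+s)^{3/2}}.
\end{equation}
For a finite vector measure $\mu\in\dot H^{-1}$ put $\|\mu\|=|\mu|(\R^3)+\|\mu\|_{\dot H^{-1}}$. Let $\cP_\zeta$ be the space of potentials $w=E_\zeta*\mu$. It is a Banach space for the quotient norm $[w]=\inf\|\mu\|$.

\begin{lemma}\label{lem:pot}
Every $w\in\cP_\zeta$ belongs to $\cV$, and the following estimates hold for $R\ge1$.
\begin{itemize}
\item[(1)] $\|w\|_\zeta+\|w\|_{3,\infty}\le C[w]$, and $\|w\|_{L^q(B_R)}\le CR^{3/q-1}[w]$ for $1\le q\le2$.
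\item[(2)] If $\zeta\neq0$, then $\|w\|_3+\|\nabla w\|_{3/2}+\|\nabla w\|_{7/5}\le C|\zeta|^{-1/4}[w]$.
\item[(3)] $R^{-1}\big\||\zeta|\,|w|\mathbf 1_{B_{2R}}\big\|_{\dot H^{-1}}\le C\omega_R[w]$.
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) follows from the Fourier transform, the bound $|E_\zeta|\le C/|y|$ and Minkowski's inequality.

If $|\zeta|=1$ and $q>1$, the integral of $(1+s)^{-q}$ over $\partial B_r$ is at most $C_qr$. Hence \eqref{eq:Ebound} and scaling give $\|\nabla E_\zeta\|_{7/5}\le C|\zeta|^{-1/7}$ for all $\zeta\ne0$. This bounds $\|\nabla w\|_{7/5}$. Interpolation with $\|\nabla w\|_2$ and Sobolev's inequality give the rest of item (2).

For item (3), let $y'$ be the component of $y$ orthogonal to $\zeta$. Then $|y|(1+s)\ge|y'|+\frac12|\zeta||y'|^2$. Integrating over the planes orthogonal to $\zeta$, we see that $m=|\zeta||E_\zeta|$ satisfies
\[
\int_{B_r(x)}m\le Cr\log(1+r)\qquad\text{for all }x\in\R^3,\ r>0.
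\]
Let $B$ be any ball of radius $2R$. For $x\in B$ it follows that
\[
\int_B\frac{m(y)}{|x-y|}\,dy\le C\log(1+R)+C\int_0^{4R}\log(1+r)\,\frac{dr}r\le C\log^2(1+R).
\]
Therefore $\|m\mathbf 1_B\|_{\dot H^{-1}}^2\le CR\log^3(1+R)$. Minkowski's inequality completes the proof.
\end{proof}

\subsection{The exterior Dirichlet problem}

\begin{lemma}\label{lem:lin}
Let $e\in\R^3$ and $g\in L^1\cap L^{6/5}$. There is a unique $w\in\cV_c$ such that $w_T=e$, $\|w\|_\zeta<\infty$ and
\begin{equation}\label{eq:lin}
(w,v)+b(\zeta,w,v)=\langle g,v\rangle\qquad\text{for all }v\in\cV_0.
\end{equation}
It is the sum of a volume potential and a single-layer potential:
\[
w=E_\zeta*\mu,\qquad\mu=g\mathbf 1_{\R^3\setminus T}+\gamma\,dS|_{\partial T},\qquad\|\mu\|+\|\gamma\|_{L^{4/3}(\partial T)}\le C\big(|e|+\|g\|_{L^1\cap L^{6/5}}\big).
\]
\end{lemma}

\begin{proof}
Solve for $w-\phi_e$ in $B_n\setminus\ol T$ by the Lax--Milgram lemma, and let $n\to\infty$. This gives $w\in\cV_c$ with $\|\nabla w\|_2\le C(|e|+\|g\|_{6/5})$, satisfying \eqref{eq:lin} for compactly supported $v$. Let $\pi$ be its pressure, with mean zero in $B_1\setminus T$, and let $\gamma=\pi n-\partial_nw$ on $\partial T$, where $n$ points out of $T$. The local $W^{2,6/5}$ estimate for the Stokes system \cite[Sections IV.4, IV.5]{Galdi} and the trace theorem give
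\begin{equation}\label{eq:density}
\|\gamma\|_{L^{4/3}(\partial T)}\le C\|\nabla w\|_{L^2(B_2)}+C\|{-\Delta w}+\nabla\pi\|_{L^{6/5}(B_2\setminus\ol T)}.
\end{equation}
Since $L^{6/5}(\R^3)$ and $L^{4/3}(\partial T)$ embed in $\dot H^{-1}$, the bound for $\mu$ follows. Extend $\pi$ by zero into $T$. Then $-\Delta w+\zeta\cdot\nabla w+\nabla\pi=\mu$ in $\R^3$, and \eqref{eq:fourier} applied to $w-E_\zeta*\mu$ shows that $w=E_\zeta*\mu$. In particular $\|w\|_\zeta<\infty$, and \eqref{eq:lin} extends to $\cV_0$ by density. Uniqueness follows from $b(\zeta,w,w)=0$.
\end{proof}

We denote the solution with $g=0$ by $o_\zeta[e]$ and its density by $\gamma_\zeta[e]$, and we set $M_\zeta e=\int_{\partial T}\gamma_\zeta[e]$. Then
\begin{equation}\label{eq:Mzeta}
(o_\zeta[e],v)+b(\zeta,o_\zeta[e],v)=M_\zeta e\cdot v_T\qquad\text{for all }v\in\cV_c.
\end{equation}
The Stokes resistance matrix is $M=M_0$.

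\begin{lemma}\label{lem:Mexp}
We have $\|\nabla(o_\zeta[e]-o_0[e])\|_2\le C|\zeta|^{1/2}|e|$ and
\[
M_\zeta=M+\frac{|\zeta|}{32\pi}M(3I-\hat\zeta\otimes\hat\zeta)M+A(\zeta)+O(|\zeta|^{3/2}),
\]
where $A(\zeta)$ is an antisymmetric matrix that depends linearly on $\zeta$.
\end{lemma}

\begin{proof}
The integral in \eqref{eq:E} is an entire function of $s$ that begins with $s/2-s^2/16$. Hence, uniformly in $B_1$,
\[
E_\zeta-E_0=-\frac{|\zeta|}{32\pi}(3I-\hat\zeta\otimes\hat\zeta)+E'_\zeta+O(|\zeta|^2),\qquad E'_\zeta=\frac1{32\pi}(\Delta I-\nabla\otimes\nabla)(|y|\,\zeta\cdot y).
\]
The matrix $E'_\zeta$ is symmetric, odd in $y$, linear in $\zeta$, and bounded by $C|\zeta|$. On $\partial T$ the potentials $o_0[e]$ and $o_\zeta[h]$ equal $e$ and $h$, so
\begin{equation}\label{eq:recip}
(M_\zeta-M)h\cdot e=-\iint_{\partial T\times\partial T}\gamma_0[e](x)\cdot(E_\zeta-E_0)(x-y)\,\gamma_\zeta[h](y).
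\end{equation}
Thus $|M_\zeta-M|\le C|\zeta|$. By \eqref{eq:Mzeta}, $\|\nabla(o_\zeta[e]-o_0[e])\|_2^2=(M_\zeta-M)e\cdot e$, which proves the first claim. Applying \eqref{eq:density} to $o_\zeta[h]-o_0[h]$ gives $\|\gamma_\zeta[h]-\gamma_0[h]\|_{L^{4/3}}\le C|\zeta|^{1/2}|h|$. We may therefore replace $\gamma_\zeta[h]$ by $\gamma_0[h]$ in \eqref{eq:recip}, with an error $O(|\zeta|^{3/2})$. The contribution of $E'_\zeta$ is $A(\zeta)$.
\end{proof}

\section{The exterior flow and its adjoint}\label{sec:ext}

\subsection{Construction and truncation}

For $|\zeta'|\le|\zeta|$, and with $w_\zeta$ as in the next lemma, we use the bilinear form
\begin{equation}\label{eq:ell}
\ell_{\zeta,\zeta'}(v,z):=(v,z)+b(\zeta,v,z)+b(w_\zeta,v,z)+b(v,w_{\zeta'},z).
\end{equation}
For $\zeta'=\zeta$ it is the linearization of \eqref{eq:ext} at $\zeta+w_\zeta$.

\begin{lemma}\label{lem:wz}
There is $\delta_0>0$ such that the following holds for $|\zeta'|\le|\zeta|\le\delta_0$.
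\begin{itemize}
\item[(1)] There are $w=w_\zeta\in\cP_\zeta\cap\cV_c$, with $w_T=-\zeta$ and $[w+o_\zeta[\zeta]]\le C|\zeta|^{3/2}$, and $F(\zeta)\in\R^3$, such that
\begin{equation}\label{eq:w}
(w,v)+b(\zeta,w,v)+b(w,w,v)=-F(\zeta)\cdot v_T\qquad\text{for all }v\in\cV_c.
\end{equation}
Moreover,
\begin{equation}\label{eq:wbound}
\|\nabla w\|_2^2=F(\zeta)\cdot\zeta,\qquad[w]\le C|\zeta|,\qquad\|w\|_3+\|\nabla w\|_{3/2}\le C|\zeta|^{3/4}.
\end{equation}
\item[(2)] For $e\in\R^3$ there is $z=z_{\zeta,\zeta'}[e]\in\cP_{-\zeta}\cap\cV_c$, linear in $e$, such that $z_T=e$, $[z-o_{-\zeta}[e]]\le C|\zeta|^{1/2}|e|$ and
\begin{equation}\label{eq:z}
\ell_{\zeta,\zeta'}(v,z)=0\qquad\text{for all }v\in\cV_0.
\end{equation}
\item[(3)] For all $R\ge1$,
\begin{equation}\label{eq:tail}
\|w-\cT_Rw\|_\zeta\le C|\zeta|\,\omega_R,\qquad\|z-\cT_Rz\|_\zeta\le C|e|\,\omega_R.
\end{equation}
\end{itemize}
\end{lemma}

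\begin{proof}
For $\zeta=0$ we take $w=0$ and $z=o_0[e]$. In the first two steps let $\zeta\ne0$.

\smallskip
\noindent\underline{Step 1: the exterior flow.}\\
By H\"older's inequality and Lemma \ref{lem:pot}, for $w_1,w_2\in\cP_\zeta$,
\[
\|w_1\cdot\nabla w_2\|_{L^1\cap L^{6/5}}\le\|w_1\|_3\big(\|\nabla w_2\|_{3/2}+\|\nabla w_2\|_2\big)\le C|\zeta|^{-1/2}[w_1][w_2].
\]
Consider the map that sends $w$ to the solution of \eqref{eq:lin} with $e=-\zeta$ and $g=-w\cdot\nabla w$. It preserves a ball $[w]\le C|\zeta|$ and has Lipschitz constant $C|\zeta|^{1/2}$ there. Let $w_\zeta$ be its fixed point. The left side of \eqref{eq:w} vanishes on $\cV_0$, so it depends only on $v_T$. This defines $F(\zeta)$. Taking $v=w$ gives the identity in \eqref{eq:wbound}, and the bounds follow from Lemmas \ref{lem:pot} and \ref{lem:lin}.

\smallskip
\noindent\underline{Step 2: the adjoint flow.}\\
Equation \eqref{eq:z} is \eqref{eq:lin} with drift $-\zeta$ and source $g^i=w_\zeta\cdot\nabla z^i-\partial_iw_{\zeta'}\cdot z$. By \eqref{eq:wbound} and Lemma \ref{lem:pot}, $\|g\|_{L^1\cap L^{6/5}}\le C|\zeta|^{1/2}[z]$. The contraction principle in $\cP_{-\zeta}$ proves item (2).

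\smallskip
\noindent\underline{Step 3: the tails.}\\
Let $\psi$ be $w/|\zeta|$ or $z/|e|$. In both cases $\psi=E_{\pm\zeta}*\mu$, where $\|\mu\|\le C$ and
\[
|\mu|\le|w_\zeta||\nabla\psi|+|\nabla w_{\zeta'}||\psi|\qquad\text{outside }B_1.
\]
Let $\pi$ be the pressure of this potential, and write $\mathcal O=-\Delta\pm\zeta\cdot\nabla$ and $\chi_R=\chi(\cdot/R)$. By \eqref{eq:TR}, the tail is $\rho=(1-\chi_R)\psi+B$ with $B=\mathcal B_R(\nabla\chi_R\cdot\psi)$. It solves
\begin{align*}
\mathcal O\rho+\nabla\big((1-\chi_R)\pi\big)={}&(1-\chi_R)\mu+\big[2\partial_i(\psi\,\partial_i\chi_R)-\psi\Delta\chi_R-\pi\nabla\chi_R-\Delta B\big]\\
&\pm\big[\zeta\cdot\nabla B-(\zeta\cdot\nabla\chi_R)\psi\big].
\end{align*}
We estimate the right side in $\dot H^{-1}$. The first bracket has norm at most
\[
CR^{-1}\big(\|\psi\|_{L^2(B_{2R})}+\|\pi\|_{L^{6/5}(B_{2R})}\big)\le CR^{-1/2}.
\]
Let $m=R^{-1}|\zeta||\psi|\mathbf 1_{B_{2R}}$. Then $|(\zeta\cdot\nabla\chi_R)\psi|\le Cm$, and by \eqref{eq:Bog},
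\[
|\zeta|\,\|B\|_2\le C\big\||\cdot|^{-2}*m\big\|_2\le C\|m\|_{\dot H^{-1}}.
\]
So the second bracket has norm at most $C\omega_R$, by Lemma \ref{lem:pot}(3). Finally, the formula for $\rho$ gives
\[
\|(1-\chi_R)\nabla\psi\|_2+\|(1-\chi_R)\psi\|_6\le C\|\nabla\rho\|_2+CR^{-1/2}.
\]
With \eqref{eq:wbound}, this yields $\|(1-\chi_R)\mu\|_{6/5}\le C|\zeta|^{3/4}(\|\nabla\rho\|_2+R^{-1/2})$. Now \eqref{eq:fourier} shows that $\|\rho\|_\zeta\le C|\zeta|^{3/4}\|\nabla\rho\|_2+C\omega_R$. We absorb the first term on the right.
\end{proof}

\subsection{The drag law}

\begin{proof}[Proof of Proposition \ref{prop:drag}, items (1) and (2)]\ \\
\noindent\underline{Step 1: differences of the drag.}\\
By symmetry we may assume $|\zeta'|\le|\zeta|$ and $\zeta\neq0$. Put $h=\zeta'-\zeta$. Subtracting the two equations \eqref{eq:w}, we obtain
\begin{equation}\label{eq:diff}
\ell_{\zeta,\zeta'}(w_{\zeta'}-w_\zeta,v)+b(h,w_{\zeta'},v)=-(F(\zeta')-F(\zeta))\cdot v_T\qquad\text{for }v\in\cV_c\cap L^3.
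\end{equation}
Take $v=z=z_{\zeta,\zeta'}[e]$. Since $w_{\zeta'}-w_\zeta+\phi_h\in\cV_0$, equation \eqref{eq:z} gives
\begin{equation}\label{eq:secant}
F(\zeta')-F(\zeta)=S(\zeta,\zeta')h,\qquad S(\zeta,\zeta')e'\cdot e:=\ell_{\zeta,\zeta'}(\phi_{e'},z)-b(e',w_{\zeta'},z).
\end{equation}
Let $|e|=|e'|=1$. By Lemmas \ref{lem:Mexp} and \ref{lem:wz}, $\|\nabla(z-o_0[e])\|_2\le C|\zeta|^{1/2}$. Hence
\[
\ell_{\zeta,\zeta'}(\phi_{e'},z)=(\phi_{e'},o_0[e])+O(|\zeta|^{1/2})=Me'\cdot e+O(|\zeta|^{1/2}).
\]
Also $|b(e',w_{\zeta'},z)|\le\|\nabla w_{\zeta'}\|_{3/2}\|z\|_3\le C|\zeta|^{1/2}$. Therefore
\begin{equation}\label{eq:SM}
|S(\zeta,\zeta')-M|\le C|\zeta|^{1/2},
\end{equation}
which proves item (1).

\smallskip
\noindent\underline{Step 2: the expansion.}\\
Take $v=o_{-\zeta}[e]$ in \eqref{eq:w}, with $|e|=1$, and use \eqref{eq:Mzeta}. This gives
\[
F(\zeta)\cdot e=M_{-\zeta}e\cdot\zeta-b(w_\zeta,w_\zeta,o_{-\zeta}[e]).
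\]
By Lemmas \ref{lem:Mexp} and \ref{lem:wz}, $\|\nabla(w_\zeta+o_0[\zeta])\|_2\le C|\zeta|^{3/2}$. By \eqref{eq:tri}, the trilinear term is therefore $b(o_0[\zeta],o_0[\zeta],o_0[e])+O(|\zeta|^{5/2})$. Lemma \ref{lem:Mexp} now gives \eqref{eq:BC} with
\[
\Lambda(\zeta)\cdot e=A(\zeta)\zeta\cdot e-b(o_0[\zeta],o_0[\zeta],o_0[e]).
\]
This vanishes for $e$ parallel to $\zeta$. If $T=-T$, uniqueness of the fixed point shows that $F$ is odd, and so $\Lambda=0$.
\end{proof}

\section{The two-scale cell inequality}\label{sec:cell}

We now work in one rescaled cell. Let $\cC$ be a cube of side $1/\eta$ that contains $B_{1/(4\eta)}$. A \emph{cell field} is a divergence free field $V\in H^1(\cC)$ that vanishes in $T$. We write
\[
\ol V=\fint_\cC V,\qquad D=\int_\cC|\nabla V|^2.
\]
The Sobolev--Poincar\'e inequality is invariant under scaling, and $V-\ol V=-\ol V$ in $T$. Therefore
\begin{equation}\label{eq:SP}
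\|V-\ol V\|_{L^6(\cC)}\le CD^{1/2},\qquad|\ol V|^2\le C_TD.
\end{equation}
By Proposition \ref{prop:drag}(1), after decreasing $\delta_0$ we can fix $c_0\in(0,1/(8C_T)]$ such that
\begin{equation}\label{eq:mono}
(F(\zeta)-F(\xi))\cdot(\zeta-\xi)\ge c_0|\zeta-\xi|^2\qquad\text{for }|\zeta|,|\xi|\le\delta_0.
\end{equation}
For $|\xi|\le\lambda$, and for $\psi\in\cV_c$ supported in $\ol\cC$ with $\psi_T=\xi$, define
\begin{equation}\label{eq:J}
\cJ(V,\psi):=D+(V,\psi)+b(V,V,\psi)-F(\xi)\cdot(\ol V-\xi)-c_0|\ol V-\xi|^2.
\end{equation}
In Section \ref{sec:err} we need $\cJ(V,\phi_\xi)$ to be almost nonnegative for solutions of the Navier--Stokes equations. For a solution, $\cJ(V,\psi)$ is nearly independent of $\psi$, so we are free to choose $\psi$ in terms of $V$.

\subsection{The adapted corrector}

\begin{proposition}\label{prop:cell}
There are $\lambda_0,C_1,C>0$, depending only on $T$, such that the following holds for $|\xi|\le\lambda\le\lambda_0$ and every cell field $V$.
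\begin{itemize}
\item[(1)] $\cJ(V,\phi_\xi)\ge\frac12D-C_1\lambda^2$.
\item[(2)] Let $|\zeta|^2\le2C_1C_T\lambda^2$ and $1\le R\le1/(16\eta)$, and set
\begin{equation}\label{eq:psi}
\psi_{\zeta,\xi}:=\cT_R\big(z_{\zeta,\zeta}[\xi-\zeta]-w_\zeta\big).
\end{equation}
Then $\psi_{\zeta,\xi}=\xi$ in $T$, and
\begin{equation}\label{eq:key}
\cJ(V,\psi_{\zeta,\xi})\ge\frac12\int_\cC|\nabla(V-w_\zeta)|^2-C\lambda^2\omega_R^2-CR\,|\ol V-\zeta|^2.
\end{equation}
\end{itemize}
\end{proposition}

The field $V$ is not assumed to be small or to solve any equation.

\begin{proof}
By \eqref{eq:SP}, $\|V\|_{L^2(B_2)}\le CD^{1/2}$. Hence
\[
\cJ(V,\phi_\xi)\ge D-C\lambda D^{1/2}-C\lambda D-C\lambda^2-2c_0C_TD,
\]
which gives item (1). For item (2) we abbreviate
\[
w=w_\zeta,\quad z=z_{\zeta,\zeta}[\xi-\zeta],\quad\ell=\ell_{\zeta,\zeta},\quad\psi=\psi_{\zeta,\xi},\quad\rho=z-w-\psi.
\]
By Lemmas \ref{lem:pot} and \ref{lem:wz} and by \eqref{eq:TRbound},
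\begin{equation}\label{eq:psibound}
\|\psi\|_{3,\infty}\le C\lambda,\qquad\|\rho\|_\zeta+\|\nabla w\|_{L^2(\R^3\setminus B_{2R})}\le C\lambda\omega_R.
\end{equation}

\smallskip
\noindent\underline{Step 1: localization of the error.}\\
Write $V=\zeta+w+v$ in $\cC$, and let $X=\|\nabla v\|_{L^2(\cC)}$. The field $\tilde v=\cT_{2R}v$ belongs to $\cV_0$ and equals $v$ in $B_{2R}$, outside which $\psi$ vanishes. By Lemma \ref{lem:pot}(1), the mean of $w$ over $\cC$ is $O(\lambda\eta)$. So \eqref{eq:TRbound} and the Sobolev--Poincar\'e inequality give
\begin{equation}\label{eq:Y}
Y:=X+\|\nabla\tilde v\|_2\le CX+CR^{1/2}|\ol v|\le C\big(X+R^{1/2}|\ol V-\zeta|+\lambda R^{-1/2}\big).
\end{equation}

\smallskip
\noindent\underline{Step 2: cancellation of the linear terms.}\\
Since $b(\tilde v,w,w)=0$, equation \eqref{eq:w} gives
\[
\ell(\tilde v,w)=(w,\tilde v)-b(\zeta+w,w,\tilde v)=2(w,\tilde v).
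\]
By \eqref{eq:z}, $\ell(\tilde v,z)=0$. Hence $\ell(\tilde v,\psi)=-2(w,\tilde v)-\ell(\tilde v,\rho)$. We expand around $\zeta+w$ and use \eqref{eq:w} with the test field $\psi$:
\[
(V,\psi)+b(V,V,\psi)=-F(\zeta)\cdot\xi-2(w,\tilde v)-\ell(\tilde v,\rho)+b(\tilde v,\tilde v,\psi).
\]
On the other hand, by \eqref{eq:wbound},
\[
D=F(\zeta)\cdot\zeta-\int_{\R^3\setminus\cC}|\nabla w|^2+2\int_\cC\nabla w:\nabla v+X^2.
\]
The integrands of $\int_\cC\nabla w:\nabla v$ and $(w,\tilde v)$ agree in $B_{2R}$. By \eqref{eq:psibound}, these two integrals differ by at most $C\lambda\omega_RY$. Next, \eqref{eq:wbound} gives
\[
|\ell(\tilde v,\rho)|\le C\big(1+\|w\|_3+\|\nabla w\|_{3/2}\big)\|\rho\|_\zeta\|\nabla\tilde v\|_2\le C\lambda\omega_RY,
\]
and \eqref{eq:tri} gives $|b(\tilde v,\tilde v,\psi)|\le C\lambda Y^2$. We add the two expansions and use \eqref{eq:Y}. For $\lambda_0$ small, the result is
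\[
D+(V,\psi)+b(V,V,\psi)\ge F(\zeta)\cdot(\zeta-\xi)+\tfrac12X^2-C\lambda^2\omega_R^2-CR\,|\ol V-\zeta|^2.
\]

\smallskip
\noindent\underline{Step 3: monotonicity.}\\
By \eqref{eq:mono},
\[
F(\zeta)\cdot(\zeta-\xi)-F(\xi)\cdot(\ol V-\xi)-c_0|\ol V-\xi|^2\ge-C\lambda|\ol V-\zeta|-c_0|\ol V-\zeta|^2.
\]
The right side is at least $-C\lambda^2R^{-1}-CR|\ol V-\zeta|^2$. This proves \eqref{eq:key}.
\end{proof}

The field $\varphi=\phi_\xi-\psi_{\zeta,\xi}$ belongs to $\cV_0$, vanishes outside $B_{2R}$, and is affine in $\xi$. By Lemma \ref{lem:pot}(1) and \eqref{eq:TRbound},
\begin{equation}\label{eq:phibound}
\|\varphi\|_1\le C\lambda R^2,\qquad\|\varphi\|_{6/5}\le C\lambda R^{3/2},\qquad\|\partial_\xi\varphi\|_{6/5}\le CR^{3/2}.
\end{equation}

\subsection{Solutions in a cell}

Consider weak solutions of
\begin{equation}\label{eq:cellNS}
\tau\eta^3\partial_tV+V\cdot\nabla V-\Delta V+\nabla P=g\quad\text{in }\cC\setminus\ol T,\qquad|g|\le L\lambda\eta^3.
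\end{equation}
No condition is imposed on $\partial\cC$. We assume \eqref{eq:range}, and constants may now depend on $L$.

\begin{corollary}\label{cor:steady}
Let the cell field $V$ solve \eqref{eq:cellNS} with $\tau=0$, and let $|\xi|\le\lambda$. Then
\[
\cJ(V,\phi_\xi)\ge-C\lambda^2\eta|\log\eta|^3.
\]
\end{corollary}

\begin{proof}
If $D\ge2C_1\lambda^2$, use Proposition \ref{prop:cell}(1). Otherwise \eqref{eq:SP} allows us to take $\zeta=\ol V$ and $R=1/(16\eta)$ in \eqref{eq:key}. By the equation, $\cJ(V,\phi_\xi)=\cJ(V,\psi_{\zeta,\xi})+\langle g,\varphi\rangle$, and $|\langle g,\varphi\rangle|\le C\lambda^2\eta$ by \eqref{eq:phibound}.
\end{proof}

In the unsteady case we use the truncation radius and the time step
\begin{equation}\label{eq:Rt}
R=\eta^{-3/8},\qquad t_\eta=\tau\eta^3R^{5/2}.
\end{equation}

\begin{corollary}\label{cor:unsteady}
Let $\tau>0$ and let $I$ be an interval of length $t_\eta$. Let $V\in L^2(I;H^1(\cC))$ be a cell field that solves \eqref{eq:cellNS}, and let $\xi(t)$ satisfy $|\xi|\le\lambda$ and $|\xi'|\le L\lambda$. Put $\zeta=\fint_I\ol V\,dt$. Then
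\[
\fint_I\cJ(V,\phi_\xi)\,dt\ge-C\lambda^2\eta^{1/3}-C\min\Big\{\lambda^2,\ R\fint_I|\ol V-\zeta|^2\,dt\Big\}.
\]
\end{corollary}

\begin{proof}
If $\fint_ID\ge2C_1\lambda^2$, or if the minimum equals $\lambda^2$, use Proposition \ref{prop:cell}(1). In the remaining case $|\zeta|^2\le2C_1C_T\lambda^2$, so we may define $\psi(t)=\psi_{\zeta,\xi(t)}$ and $\varphi(t)=\phi_{\xi(t)}-\psi(t)$. Let
\[
\vartheta(t)=\big(1-R\,t_\eta^{-1}\operatorname{dist}(t,\partial I)\big)_+.
\]
This function is nonzero on a fraction $2/R$ of $I$, and $\tau\eta^3|\vartheta'|\le R^{-3/2}$. The field $(1-\vartheta^2)\varphi$ vanishes at the ends of $I$. Testing \eqref{eq:cellNS} with it, we obtain
\begin{align*}
\fint_I\cJ(V,\phi_\xi)={}&\fint_I\Big[\vartheta^2\cJ(V,\phi_\xi)-2\tau\eta^3\vartheta\vartheta'\langle V,\varphi\rangle\Big]\\
&+\fint_I(1-\vartheta^2)\Big[\cJ(V,\psi)+\tau\eta^3\langle V,\partial_t\varphi\rangle+\langle g,\varphi\rangle\Big].
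\end{align*}
Divergence free fields with compact support have integral zero. So we may replace $V$ by $V-\ol V$ in the pairings, and \eqref{eq:SP} and \eqref{eq:phibound} give
\[
|\langle V,\varphi\rangle|+|\langle V,\partial_t\varphi\rangle|\le C\lambda R^{3/2}D^{1/2}.
\]
By Proposition \ref{prop:cell}(1), the first bracket is at least
\[
\tfrac12\vartheta^2D-C_1\lambda^2\vartheta^2-C\lambda\vartheta D^{1/2}\ge-C\lambda^2\mathbf 1_{\{\vartheta>0\}}.
\]
Its mean is therefore at least $-C\lambda^2/R$. In the second bracket we use \eqref{eq:key}. The two pairings there contribute at most $C\lambda^2\eta^3R^2\le C\lambda^2/R$. Since $R^{-1}+\omega_R^2\le C\eta^{1/3}$, the claim follows.
\end{proof}

\section{Homogenization errors}\label{sec:err}

Throughout this section $v=u^\eps$ and $\cD=\sigma^2\|\nabla v\|_2^2$. From \eqref{eq:param} and $\eta\le\lambda$ we have
\begin{equation}\label{eq:small}
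\eps\le\beta\eta,\qquad\sigma\le\beta\eta^{1/2},\qquad\beta/\sigma=\lambda\eta^{-3/2}.
\end{equation}
In the cell $Q_j$ we set
\[
V_j(y)=\lambda v(x_j+ay),\qquad\xi_j=\lambda u(x_j),\qquad m_j=\fint_{Q_j}v=\lambda^{-1}\ol{V_j}.
\]
Then $V_j$ is a cell field. It solves \eqref{eq:cellNS} with $g=\lambda\eta^3f(x_j+a\,\cdot)$, and its Dirichlet integral $D_j$ satisfies $\lambda^{-2}\eps^3D_j=\sigma^2\int_{Q_j}|\nabla v|^2$. Poincar\'e's inequality in the cubes and in the strip, together with \eqref{eq:SP}, gives
\begin{equation}\label{eq:poinc}
\|v\|_{L^2(\Sigma)}^2+\sum_j\|v-m_j\|_{L^2(Q_j)}^2\le C\eta\cD,\qquad\|v\|_2^2\le C\cD.
\end{equation}

A Leray solution is a weak solution in $L^2_tH^1_0$ that is weakly continuous in $L^2$ and satisfies, for all $t$,
\begin{equation}\label{eq:energy}
\frac\tau2\|v(t)\|_2^2+\int_0^t\cD\le\frac\tau2\|v(0)\|_2^2+\int_0^t\langle f,v\rangle.
\end{equation}
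A steady weak solution satisfies $\cD=\langle f,v\rangle$. By \eqref{eq:poinc}, we have in the two cases
\begin{equation}\label{eq:apriori}
\tau\|v(t)\|_2^2+\int_0^t\cD\le C(\tau+t),\qquad\text{respectively}\qquad\cD\le C.
\end{equation}

\subsection{Cut-off at the holes and at the outer boundary}\label{sec:cutoff}

As in \cite{ILL,Hoefer}, we modify $u$ to obtain a test field. A crude modification is enough, because the fine corrector has already been used in Section \ref{sec:cell}. For any Lipschitz field $u$ let $\chi_j=\chi((\cdot-x_j)/a)$ and
\[
k_j[u]=\chi_ju+\nabla\chi_j\times A_j,\qquad A_j(x)=\int_0^1r\,u\big(x_j+r(x-x_j)\big)\times(x-x_j)\,dr.
\]
This field equals $u$ in the hole and vanishes outside $B_{2a}(x_j)$. It satisfies
\begin{equation}\label{eq:kj}
\|k_j[u]\|_\infty+a\|\nabla k_j[u]\|_\infty\le C\sup_{B_{2a}(x_j)}\big(|u|+a|\nabla u|\big).
\end{equation}
If $\nabla\cdot u=0$, then $\curl A_j=u$, so $k_j[u]=\curl(\chi_jA_j)$ is divergence free.

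Now let $u$ be admissible and write $k_j=k_j[u]$. Applying \eqref{eq:kj} to $u-u(x_j)$ shows that $\lambda k_j(x_j+a\,\cdot)-\phi_{\xi_j}$ is $O(\lambda a)$ in $W^{1,\infty}$. A change of variables then gives
\begin{equation}\label{eq:rescale}
\sigma^2(v,k_j)+\beta b(v,v,k_j)=\frac{\eps^3}{\lambda^2}\Big[(V_j,\phi_{\xi_j})+b(V_j,V_j,\phi_{\xi_j})+O(a)(\lambda^2+D_j)\Big].
\end{equation}

At $\partial\Omega$ we use a boundary layer of Kato's type \cite{Kato}. For $x$ near $\partial\Omega$, let $x'$ be the nearest boundary point and let $H_r(x)=x'+r(x-x')$. Put
\[
A_\partial(x)=\int_0^1(DH_r(x))^{\rm T}\big[u(H_r(x))\times(x-x')\big]\,dr,
\]
where $DH_r$ is the Jacobian matrix. This is the homotopy formula for the closed two-form associated with $u$. The pull-back of that form to $\partial\Omega$ vanishes because $u\cdot n=0$. Hence $\curl A_\partial=u$. Moreover $|A_\partial|+|\partial_tA_\partial|\le Cd$ and $|\nabla A_\partial|\le C$. Let $\theta$ be smooth, equal to $1$ near $0$ and to $0$ on $[1,\infty)$. For $\kappa\in(0,1]$ set
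\[
k_\partial=\curl\big(\theta(d/\delta)A_\partial\big),\qquad\delta=\kappa a/\lambda=\kappa\sigma^2/\beta\le\eps.
\]
Then $k_\partial=u$ near $\partial\Omega$, $k_\partial$ vanishes outside $\{d<\delta\}\subset\Sigma$, and $|k_\partial|+|\partial_tk_\partial|+\delta|\nabla k_\partial|\le C$. Let $\cD_\Sigma=\sigma^2\int_\Sigma|\nabla v|^2$. Poincar\'e's inequality in $\{d<\delta\}$ yields
\begin{equation}\label{eq:kato}
\sigma^2|(v,k_\partial)|+\beta|b(v,v,k_\partial)|\le C(\beta/\kappa)^{1/2}\cD_\Sigma^{1/2}+C\kappa\cD_\Sigma,
\end{equation}
with $C$ independent of $\kappa$. On the torus we take $k_\partial=0$.

With $k=k_\partial+\sum_jk_j$, the field $u-k$ is divergence free and belongs to $H^1_0(\Omega^\eps)$. The fields $k$ and $\partial_tk$ are bounded, and their support has measure at most $C(\eta^3+\eps)$. By \eqref{eq:small},
\begin{equation}\label{eq:ksmall}
\|k\|_1+\|k\|_2^2+\|\partial_tk\|_2^2\le C\eta.
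\end{equation}

\subsection{The relative dissipation and the steady problem}

Define
\[
\cR:=\cD+\sigma^2(v,k-u)+\beta b(v,v,k)-\langle F_\lambda(u),v-u\rangle.
\]
Let $\beta_\partial=\beta$ if $\Omega$ is a bounded domain, and $\beta_\partial=0$ on the torus.

\begin{lemma}\label{lem:R}
For a suitable constant $\kappa$,
\[
\cR\ge\frac{c_0}2\|v-u\|_2^2+\frac{\eps^3}{\lambda^2}\sum_j\cJ(V_j,\phi_{\xi_j})-C(\eta+\sigma+\beta_\partial)(1+\cD).
\]
\end{lemma}

\begin{proof}
We have $\cD=\cD_\Sigma+\lambda^{-2}\eps^3\sum_jD_j$ and $\sigma^2|(v,u)|\le C\sigma\cD^{1/2}$. Fix $\kappa$ so small that the right side of \eqref{eq:kato} is at most $\cD_\Sigma+C\beta$. By Proposition \ref{prop:drag}(1), $F_\lambda(u)$ is bounded and Lipschitz, uniformly in $\lambda$. Hence
\[
\int_{Q_j}F_\lambda(u)\cdot(v-u)=\frac{\eps^3}{\lambda^2}F(\xi_j)\cdot(\ol{V_j}-\xi_j)+O(\eps)\int_{Q_j}(1+|v|).
\]
By \eqref{eq:poinc} and $|\Sigma|\le C\eps\le C\eta$, the corresponding integral over $\Sigma$ is $O(\eta)(1+\cD)$. For the same reasons,
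\[
\|v-u\|_2^2\le2\frac{\eps^3}{\lambda^2}\sum_j|\ol{V_j}-\xi_j|^2+C\eta(1+\cD).
\]
We add these estimates to the sum of \eqref{eq:rescale} over $j$, and compare with \eqref{eq:J}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steady}]
Test \eqref{eq:NS} with $v-u+k$, and test \eqref{eq:DF} with $v-u$. This gives
\[
\cR=\langle f,k\rangle+\beta b(v,v,u).
\]
We have $|b(v,v,u)|=|b(v,u,v)|\le L\|v\|_2^2$. So $\cR\le C(\eta+\beta)$ by \eqref{eq:poinc}, \eqref{eq:apriori} and \eqref{eq:ksmall}. Lemma \ref{lem:R} and Corollary \ref{cor:steady} now give \eqref{eq:err_steady}, since $\sigma\le\beta$.
\end{proof}

\subsection{Time oscillations of the cell averages}

To use Corollary \ref{cor:unsteady}, we must show that $m_j$ is almost constant over one time step for most $j$. The energy controls the convection term only in $L^1$. This is why the truncation by a minimum in that corollary is needed.

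\begin{lemma}\label{lem:osc}
Let $v$ be a Leray solution, let $R$ and $t_\eta$ be given by \eqref{eq:Rt}, and let $I$ be an interval of length $t_\eta$. Then
\[
\eps^3\sum_j\min\Big\{1,\ R\fint_I\Big|m_j-\fint_Im_j\Big|^2\Big\}\le C\eta^{3/8}\fint_I(1+\cD).
\]
\end{lemma}

\begin{proof}\ \\
\noindent\underline{Step 1: a regularization of $v$.}\\
Let $J$ be the mollifier and $\bP$ the Leray projector of Appendix \ref{app:tools}. For $\phi\in L^2(\Omega)$ set
\[
\cK\phi=J\phi-\sum_jk_j[J\phi].
\]
The operator $\cK$ is bounded from $L^2(\Omega)$ to $H^1_0(\Omega^\eps)\cap L^\infty$, and $\cK\phi$ is divergence free if $\phi=\bP\phi$. By \eqref{eq:kj} and \eqref{eq:moll},
\[
\|\cK\phi\|_\infty+\eta^{1/2}\sigma\|\nabla\cK\phi\|_2\le C\|\phi\|_\infty,\qquad\|\cK\phi-J\phi\|_2\le C\eta^{3/2}\|\phi\|_2.
\]
Put $\hat v=\bP\cK^*v$. Since $\bP v=v$, it follows from \eqref{eq:moll} and \eqref{eq:poinc} that
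\begin{equation}\label{eq:vhat}
\|\hat v-v\|_2\le\|\cK^*v-v\|_2\le C\eps\|v\|_{H^1}+C\eta^{3/2}\|v\|_2\le C(\eta\cD)^{1/2}.
\end{equation}

\smallskip
\noindent\underline{Step 2: the equation for $\hat v$.}\\
Define $N(t)\in L^2(\Omega)$ by
\[
\langle N,\phi\rangle=\langle f,\cK\phi\rangle-\sigma^2(v,\cK\phi)-\beta b(v,v,\cK\phi)\qquad\text{for }\phi\in L^2(\Omega).
\]
Taking the supremum over $\|\phi\|_\infty\le1$ and using \eqref{eq:small} and \eqref{eq:poinc}, we get
\[
\|N\|_1\le C\big(1+\eta^{-1/2}\cD^{1/2}+\beta\sigma^{-1}\cD\big)\le C\eta^{-3/2}(1+\cD).
\]
Let $t_0$ be the left endpoint of $I$. By the weak formulation of \eqref{eq:NS},
\[
\hat v(t)-\hat v(t_0)=\bP G(t),\qquad G(t)=\frac1\tau\int_{t_0}^tN.
\]
We regard $G$ as a function of $x$ with values in the Hilbert space $\cH=L^2(I,dt/t_\eta)$. Then
\begin{equation}\label{eq:G}
\int_\Omega\|G\|_\cH\,dx\le\frac1\tau\int_I\|N\|_1\le C\eta^{3/2}R^{5/2}\fint_I(1+\cD).
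\end{equation}

\smallskip
\noindent\underline{Step 3: the weak type estimate.}\\
The mean is the best constant approximation in $\cH$. Hence, for almost every $x\in Q_j$,
\[
\Big\|m_j-\fint_Im_j\Big\|_\cH\le\|m_j-\hat v(t_0,x)\|_\cH\le\|m_j-\hat v(\cdot,x)\|_\cH+\|\bP G(\cdot,x)\|_\cH.
\]
We integrate over $Q_j$ and sum over $j$. The left side of the lemma is then at most
\[
2R\fint_I\sum_j\|m_j-\hat v\|_{L^2(Q_j)}^2+2\int_\Omega\min\{1,R\|\bP G\|_\cH^2\}.
\]
By \eqref{eq:poinc} and \eqref{eq:vhat}, the first term is at most $CR\eta\fint_I\cD$. By \eqref{eq:weak11} and \eqref{eq:G}, the second term is
\[
4\int_0^1r\,\big|\{R^{1/2}\|\bP G\|_\cH>r\}\big|\,dr\le CR^{1/2}\int_\Omega\|G\|_\cH\le CR^3\eta^{3/2}\fint_I(1+\cD).
\]
Finally, $R\eta\le R^3\eta^{3/2}=\eta^{3/8}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:leray}}\ \\
\noindent\underline{Step 1: a lower bound for the relative dissipation.}\\
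Divide $[0,t]$ into intervals of length $t_\eta$ and a remainder of length less than $t_\eta\le\tau\eta$. On each full interval we apply Corollary \ref{cor:unsteady} in every cell, and sum by Lemma \ref{lem:osc}. On the remainder we use Proposition \ref{prop:cell}(1). This gives
\[
\frac{\eps^3}{\lambda^2}\sum_j\int_0^t\cJ(V_j,\phi_{\xi_j})\ge-C\eta^{1/3}\int_0^t(1+\cD)-C\tau\eta.
\]
By Lemma \ref{lem:R}, \eqref{eq:small} and \eqref{eq:apriori}, we conclude that
\begin{equation}\label{eq:Rlower}
\int_0^t\cR\ge\frac{c_0}2\int_0^t\|v-u\|_2^2-C(\tau+t)(\eta^{1/3}+\beta_\partial).
\end{equation}

\smallskip
\noindent\underline{Step 2: the relative energy.}\\
Let
\[
\mathscr E=\tfrac12\|v-u\|_2^2+\langle v,k\rangle=\tfrac12\|v\|_2^2-\langle v,u-k\rangle+\tfrac12\|u\|_2^2.
\]
The field $u-k$ is Lipschitz in $(t,x)$, so it may be used in the weak formulation of \eqref{eq:NS}. Subtracting that identity from \eqref{eq:energy}, we obtain
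\[
\tau\mathscr E(t)+\int_0^t\cR\le\tau\mathscr E(0)+\int_0^t\big[\mathcal N+\langle f,k\rangle+\tau\langle v,\partial_tk\rangle\big],
\]
where
\[
\mathcal N=\beta b(v,v,u)+\langle f-\tau\partial_tu-F_\lambda(u),v-u\rangle.
\]
By \eqref{eq:poinc}, \eqref{eq:apriori} and \eqref{eq:ksmall}, the pairings with $k$ and $\partial_tk$, including those in $\tau\mathscr E$, contribute at most $C(\tau+t)\eta^{1/2}$. With \eqref{eq:Rlower}, this gives
\begin{equation}\label{eq:final}
\tau\|(v-u)(t)\|_2^2+c_0\int_0^t\|v-u\|_2^2\le\tau\|(v-u)(0)\|_2^2+2\int_0^t\mathcal N+C(\tau+t)(\eta^{1/3}+\beta_\partial).
\end{equation}

\smallskip
\noindent\underline{Step 3: the two regimes.}\\
In item (1), the equation for $u$ gives
\[
\mathcal N=\beta b(v,v,u)+(\tau_0-\tau)\langle\partial_tu,v-u\rangle\le C\beta\cD+C|\tau-\tau_0|^2+\frac{c_0}4\|v-u\|_2^2,
\]
and \eqref{eq:err_DF} follows from \eqref{eq:final} and \eqref{eq:apriori}. In item (2) we have $\beta_\partial=0$ and
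\[
\mathcal N=\beta b(v,v,u)+\beta b(u,u,v-u)=-\beta b(v-u,u,v-u)\le L^2\|v-u\|_2^2.
\]
Gronwall's lemma gives \eqref{eq:err_EF}.\qed

\section{Steady flows at arbitrary Reynolds number}\label{sec:large}

In the notation of Section \ref{sec:ext}, $(\zeta,\sF)\in\cG$ means that there is $w\in\cV_c$ with $w_T=-\zeta$ and
\begin{equation}\label{eq:Dsol}
(w,\varphi)+b(\zeta+w,w,\varphi)=-\sF\cdot\varphi_T\qquad\text{for all compactly supported }\varphi\in\cV_c.
\end{equation}
If $\zeta\neq0$, Babenko's theorem states that every such $w$ belongs to $L^q$ for all $q>2$; see \cite{Babenko} and \cite[Section X.6]{Galdi}. Then $w\cdot\nabla w\in L^{6/5}$. As in the proof of Lemma \ref{lem:lin}, \eqref{eq:fourier} gives $\|w\|_\zeta<\infty$, so \eqref{eq:Dsol} extends to $\varphi=w$ and $\sF\cdot\zeta=\|\nabla w\|_2^2$. Thus, for all $\zeta$,
\begin{equation}\label{eq:work}
0\le\sF\cdot\zeta\le\|\nabla w\|_2^2.
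\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:large}]
The bounds \eqref{eq:poinc} and \eqref{eq:apriori}, and the constructions of Section \ref{sec:cutoff}, do not use the smallness of $\lambda$. Define $\sF_j\in\R^3$ by
\[
\sF_j\cdot e=-(V_j,\phi_e)-b(V_j,V_j,\phi_e).
\]
Let $(\zeta^\eps,\sF^\eps,D^\eps)$ be the step function equal to $(m_j,\sF_j,D_j)$ in $Q_j$ and to zero in $\Sigma$. Then
\begin{equation}\label{eq:steps}
\int_\Omega D^\eps\le\langle f,u^\eps\rangle\le C,\qquad|\zeta^\eps|^2\le C_TD^\eps,\qquad\|u^\eps-\zeta^\eps\|_2\to0.
\end{equation}

\smallskip
\noindent\underline{Step 1: the forces do not concentrate.}\\
By \eqref{eq:cellNS}, we may replace $\phi_e$ in the definition of $\sF_j$ by the Hopf field of \eqref{eq:hopf}, with an error at most $C_\vartheta\eta^3$. Hence
\[
|\sF^\eps|\le\vartheta D^\eps+C_\vartheta\big(1+(D^\eps)^{1/2}\big)\qquad\text{for every }\vartheta>0.
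\]
So $\sF^\eps$ is equi-integrable. Along a subsequence, $(\zeta^\eps,\sF^\eps,D^\eps)$ generates a Young measure $\hat\nu_x$. Let $\nu_x$ be its marginal in $(\zeta,\sF)$. Then $u^\eps\rightharpoonup u=\langle\nu_x,\zeta\rangle$ in $L^2$, and $\sF^\eps\rightharpoonup\langle\nu_x,\sF\rangle$ in $L^1$.

\smallskip
\noindent\underline{Step 2: the support of the Young measure.}\\
The measures $\hat\nu_x$ are carried by the set of limits $(\zeta,\sF,D)$ of triples $(m_j,\sF_j,D_j)$, with $j=j(\eps)$, along subsequences. Consider such a limit. By \eqref{eq:SP}, a subsequence of $V_j-m_j$ converges weakly in $H^1_{\rm loc}(\R^3)$ to some $w\in\cV_c$ with $w_T=-\zeta$ and $\|\nabla w\|_2^2\le D$. Rellich's theorem allows us to pass to the limit in \eqref{eq:cellNS} and in the definition of $\sF_j$. We obtain \eqref{eq:Dsol}. Hence $(\zeta,\sF)\in\cG$, and $0\le\sF\cdot\zeta\le D$ by \eqref{eq:work}. Therefore
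\begin{equation}\label{eq:chain}
\int_\Omega\langle\nu_x,\sF\cdot\zeta\rangle\le\int_\Omega\langle\hat\nu_x,D\rangle\le\liminf\int_\Omega D^\eps\le\limsup\int_\Omega D^\eps\le\int_\Omega f\cdot u.
\end{equation}

\smallskip
\noindent\underline{Step 3: the balance of forces.}\\
Let $\varphi$ be Lipschitz, divergence free and tangent to $\partial\Omega$. Construct $k$ from $\varphi$ as in Section \ref{sec:cutoff}, and test \eqref{eq:NS} with $\varphi-k$. The terms $\sigma^2(u^\eps,\varphi)$, $\beta b(u^\eps,u^\eps,\varphi)$ and $\langle f,k\rangle$ tend to zero. By \eqref{eq:rescale} and \eqref{eq:kato},
\[
\limsup\Big|\eps^3\sum_j\sF_j\cdot\varphi(x_j)-\langle f,\varphi\rangle\Big|\le C\kappa.
\]
Since $\kappa$ is arbitrary, $\int\langle\nu_x,\sF\rangle\cdot\varphi=\int f\cdot\varphi$. This completes the proof of item (1).

\smallskip
\noindent\underline{Step 4: strong convergence.}\\
Take $\varphi=u_*$ in Step 3. Since $\int F_*\cdot(u-u_*)=\int f\cdot(u-u_*)$, we find
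\[
\int_\Omega\big\langle\nu_x,(\sF-F_*)\cdot(\zeta-u_*)\big\rangle=\int_\Omega\langle\nu_x,\sF\cdot\zeta\rangle-\int_\Omega f\cdot u\le0.
\]
By the hypothesis of item (2), $\zeta=u_*(x)$ holds $\nu_x$-almost everywhere, and all the terms of \eqref{eq:chain} are equal. The first fact gives $\zeta^\eps\to u_*$ in measure. The second shows that the nonnegative functions $D^\eps$ are equi-integrable. By \eqref{eq:steps} and Vitali's theorem, $u^\eps\to u_*$ in $L^2$. The limit does not depend on the subsequence.
\end{proof}

\appendix

\section{Some analysis tools}\label{app:tools}

\subsection*{Divergence free cut-off}
Let $\mathcal B_R$ be Bogovskii's right inverse of the divergence on $B_{2R}\setminus\ol B_R$, extended by zero; see \cite[Section III.3]{Galdi}. It is obtained from an explicit integral formula on finitely many star-shaped pieces. For $g$ of mean zero, uniformly in $R$,
\begin{equation}\label{eq:Bog}
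\|\nabla\mathcal B_Rg\|_2\le C\|g\|_2,\qquad|\mathcal B_Rg|\le C\,|\cdot|^{-2}*|g|.
\end{equation}
For $v$ divergence free in $B_{2R}$, and with $\chi_R=\chi(\cdot/R)$, we set
\begin{equation}\label{eq:TR}
\cT_Rv=\chi_Rv-\mathcal B_R(\nabla\chi_R\cdot v).
\end{equation}
By \eqref{eq:Bog}, for $1\le q\le\infty$,
\begin{equation}\label{eq:TRbound}
\|\nabla\cT_Rv\|_2\le C\|\nabla v\|_{L^2(B_{2R})}+\frac CR\|v\|_{L^2(B_{2R})},\qquad\|\cT_Rv\|_q\le C\|v\|_{L^q(B_{2R})}.
\end{equation}
By interpolation, $\cT_R$ is also uniformly bounded on $L^{3,\infty}$. If $v\in\cV$, then $\cT_Rv\to v$ in $\cV$ as $R\to\infty$.

\subsection*{Hopf's extension}
For every $\vartheta>0$ and every unit vector $e$, there is a divergence free $\phi\in C_c^\infty(B_2)$, equal to $e$ in $T$, such that
\begin{equation}\label{eq:hopf}
|b(V,V,\phi)|\le\vartheta\|\nabla V\|_{L^2(B_2)}^2\qquad\text{for all }V\in H^1(B_2)\text{ that vanish in }T.
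\end{equation}
To obtain it, replace $\chi$ in the definition of $\phi_e$ by a logarithmic cut-off at $\partial T$ and use Hardy's inequality; see \cite[Sections III.6 and IX.4]{Galdi}.

\subsection*{The Leray projector}
Let $\bP$ be the orthogonal projection of $L^2(\Omega)$ onto the divergence free fields tangent to $\partial\Omega$. Away from the diagonal, $I-\bP$ has the kernel $\nabla_x\nabla_y\Gamma$, where $\Gamma$ is the Neumann function of $\Omega$ or the Green function of the torus. As $\Omega$ is smooth, $|\nabla_x^i\nabla_y^l\Gamma|\le C_{i,l}|x-y|^{-1-i-l}$ up to the boundary \cite{Kras}. So $\bP$ is a Calder\'on--Zygmund operator on the space of homogeneous type $\Omega$, and it has weak type $(1,1)$ \cite{CW}. The same proof applies to functions with values in a Hilbert space $\cH$:
\begin{equation}\label{eq:weak11}
\big|\{x\in\Omega:\|\bP G(x)\|_\cH>r\}\big|\le\frac Cr\int_\Omega\|G\|_\cH\qquad\text{for all }r>0.
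\end{equation}

\subsection*{Mollification}
There is a linear operator $J:L^2(\Omega)\to C_c^\infty(\Omega)$ such that $\nabla\cdot J\phi=0$ whenever $\phi=\bP\phi$, and
\begin{equation}\label{eq:moll}
\begin{gathered}
\|J\phi\|_\infty+\eps\|\nabla J\phi\|_\infty\le C\|\phi\|_\infty,\qquad\eps^3\sum_j\|J\phi\|_{L^\infty(Q_j)}^2\le C\|\phi\|_2^2,\\
\|J^*v-v\|_2\le C\eps\|v\|_{H^1}\quad\text{for }v\in H^1_0(\Omega).
\end{gathered}
\end{equation}
On the torus, $J$ is the convolution with a standard mollifier $\varrho_\eps$ supported in $B_{\eps/4}$. In a bounded domain we use the construction of \cite{EG}. Let $X\in C_c^\infty(\R^3;\R^3)$ equal the outer normal on $\partial\Omega$, and let $\Theta(x)=x+\eps X(x)$. Extend $\phi$ by zero and put
\[
J\phi=\varrho_\eps*\big[(\det D\Theta)\,(D\Theta)^{-1}\,\phi\circ\Theta\big].
\]
The field in brackets is supported in $\{x\in\Omega:d\ge\eps/2\}$. By Piola's identity it is divergence free if $\phi=\bP\phi$. The bounds \eqref{eq:moll} follow from the usual estimates for convolutions and from $\|\Theta-\mathrm{id}\|_{C^1}\le C\eps$.

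\section{Regularity of the drag and solutions of the limit equations}\label{app:reg}

\begin{proof}[Proof of Proposition \ref{prop:drag}, item (3)]
Let $v\in\cV$ with $\nabla v\in L^{3/2}$. Then $b(\zeta+w_\zeta,v,v)=0$, and \eqref{eq:wbound} gives $\ell_{\zeta,\zeta'}(v,v)\ge\frac12\|\nabla v\|_2^2$. Taking $v=w_{\zeta'}-w_\zeta$ in \eqref{eq:diff}, we obtain
\[
\|\nabla(w_{\zeta'}-w_\zeta)\|_2\le C|\zeta'-\zeta|^{1/2}.
\]

Consider two pairs $(\zeta_i,\zeta_i')$, $i=1,2$, with $|\zeta_i'|\le|\zeta_i|$, at distance $\varrho$ from each other. Let $r=|\zeta_1|\ge|\zeta_2|$. Write $\ell_i$, $z_i$, $S_i$ for the corresponding objects in \eqref{eq:secant}, with $|e|=1$ and $S(0,0)=M$. Suppose first that $|\zeta_2|\ge r/2>0$. The field $v=z_1-z_2$ belongs to $\cV_0$. By \eqref{eq:z}, \eqref{eq:tri} and Lemma \ref{lem:pot},
\[
\tfrac12\|\nabla v\|_2^2\le\ell_1(v,v)=(\ell_2-\ell_1)(v,z_2)\le C\varrho r^{-1/2}+C\varrho^{1/2}\le C\varrho^{1/2}r^{-1/2}.
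\]
Now use $\|\cdot\|_{3/2}\le\|\cdot\|_{7/5}^{7/9}\|\cdot\|_2^{2/9}$, Lemma \ref{lem:pot}(2) and Sobolev's inequality. They give
\[
\|z_1-z_2\|_3\le C\varrho^{1/18}r^{-1/4},\qquad\|\nabla(w_{\zeta_1'}-w_{\zeta_2'})\|_{3/2}\le C\varrho^{1/9}.
\]
Hence $|S_1-S_2|\le C\varrho^{1/18}r^{-1/4}$. By \eqref{eq:SM} we also have $|S_1-S_2|\le Cr^{1/2}$. Together these give $|S_1-S_2|\le C\varrho^{1/27}$. If $|\zeta_2|<r/2$, then $r\le2\varrho$ and \eqref{eq:SM} alone suffices. So $S$ is H\"older continuous, and \eqref{eq:secant} shows that $DF(\zeta)=S(\zeta,\zeta)$.
\end{proof}

\begin{corollary}
There is $c>0$, depending only on $\Omega$ and $T$, such that \eqref{eq:DF} has a solution with $\|u\|_{C^{1,1/27}(\ol\Omega)}\le1$ whenever $\lambda\le c$ and $\|f\|_{C^{1,1/27}(\ol\Omega)}\le c$.
\end{corollary}

\begin{proof}
By Proposition \ref{prop:drag}, $N_\lambda(u)=F_\lambda(u)-Mu$ satisfies $\|N_\lambda\|_{C^{1,1/27}(\ol B_1)}\le C\lambda^{1/27}$. Let $\mathcal S$ be the solution operator $f\mapsto u$ of the linear Darcy problem, in which $F_\lambda$ is replaced by $M$. It is bounded on $L^2$ and, by the Schauder estimates for the Neumann problem, on $C^{1,1/27}$. For small $c$, the map $u\mapsto\mathcal S(f-N_\lambda(u))$ preserves the closed unit ball of $C^{1,1/27}$ and contracts the $L^2$ distance. That ball is complete for this distance.
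\end{proof}

After a change of the unit of velocity, the two smallness conditions amount to one, on $\lambda\|f\|_{C^{1,1/27}}$. In the unsteady limit equations, $F_\lambda(u)$ is a term of order zero that is bounded in $C^{1,1/27}$ and Lipschitz in $L^2$. The usual iteration in H\"older spaces therefore gives admissible solutions for a short time, for smooth data with $\|u(0)\|_\infty<1$.

\end{document}
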